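\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\crn}{cr}
\newcommand{\cp}{\mathbin{\Box}}

\title{Crossing Numbers of Cartesian Products with Paths Are\\ Quasi-Linear, but Not Always Linear}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The crossing number of $G\cp P_n$ has been determined for many graphs $G$, and for large $n$ it has always had the form $an-b$. The strongest general method, due to Asiri et al., verifies such a formula in many cases but may return no answer. We prove that for every graph $G$ there are computable integers $p\ge1$, $q$ and $n_0$ such that $\crn(G\cp P_{n+p})=\crn(G\cp P_n)+q$ for all $n\ge n_0$. One cannot always take $p=1$: we give a graph on ten vertices for which the crossing number is $16n-14$ for odd $n\geq3$ and $16n-13$ for even $n\geq4$. The method extends to products with cycles, and proves the conjecture of Dvo\v{r}\'ak and Mohar that the limit crossing number of a periodic graph is a rational number with a computable denominator. We also settle the last open graph of order six, $K_5$ with a pendant edge, for which the answer is $9n-3$.
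\end{abstract}

\section{Introduction}

We write $P_n$ and $C_n$ for the path and the cycle with $n$ edges, and $G+2K_1$ for the graph obtained by joining two new non-adjacent vertices to every vertex of $G$. The Cartesian product $G\cp P_n$ consists of copies $G^0,\dots,G^n$ of $G$ and the sets $H^i=\{v^iv^{i+1}:v\in V(G)\}$ of \emph{path edges}, where $v^i$ is the copy of $v$ in $G^i$. The product $G\cp C_n$ is formed in the same way with indices modulo $n$.

The \emph{crossing number} $\crn(X)$ of a graph $X$ is the least number of crossings in a drawing of $X$ in the plane, or equivalently on the sphere. A drawing that attains it is \emph{optimal}. Optimal drawings are \emph{good}: no edge crosses itself or an adjacent edge, and no two edges cross twice. The \emph{planarization} of a drawing is the plane graph obtained by turning each crossing into a vertex.

Kle\v{s}\v{c} \cite{klesc94,klesc01} completed the determination of $\crn(G\cp P_n)$ for the connected graphs of orders four and five. Bokal \cite{bokal} used his zip product to treat stars, and Ouyang, Wang and Huang \cite{ouyang} reduced the case of complete graphs to two smaller crossing numbers. Many further cases are collected in the survey \cite{survey}. Recently, Asiri, Burdett, Chimani, Haythorpe, Newcombe and Wagner \cite{asiri} found a sufficient condition, checkable by computer, for a lower bound of the form $an-b$. With it they determined $\crn(G\cp P_n)$ for 107 of the 112 connected graphs of order six. Four of the others were already known. The last is $K_5$ with a pendant edge, for which they predicted the value $9n-3$. Their approach starts from a guessed formula $an-b$, a shape which they observe in every known result, and it is not guaranteed to reach a conclusion.

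Less is known for general repeating structures. Pinontoan and Richter \cite{pr} showed that the crossing number per tile of a periodic graph tends to a limit. Dvo\v{r}\'ak and Mohar \cite{dm} showed how to approximate this limit to any precision. They conjectured that it is rational, with a computable bound on its denominator \cite[Conjecture~1]{dm}.

In this paper we give a method that succeeds for every graph $G$. We show that $\crn(G\cp P_n)$ is eventually the sum of a linear function and a periodic function, and that both can be computed from $G$. The main step is to prove that the planarizations of optimal drawings have bounded treewidth. The same holds for cyclic structures, which proves the conjecture of Dvo\v{r}\'ak and Mohar. We then show that the periodic term cannot be dropped, so that for some graphs no formula $an-b$ exists. Finally, we prove the predicted value $9n-3$ without a computer.

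Section~\ref{sec:tw} explains why bounded treewidth is enough. Section~\ref{sec:main} establishes it, first for paths (Theorem~\ref{thm:path}) and then for cycles and periodic graphs (Theorem~\ref{thm:cycle}). Section~\ref{sec:parity} contains the graph with no linear formula (Theorem~\ref{thm:parity}), and Section~\ref{sec:pendant} treats complete graphs with a pendant edge (Theorem~\ref{thm:pendant}). We close with open questions in Section~\ref{sec:concl}.

\section{Drawings of bounded treewidth}\label{sec:tw}

\begin{definition}
A function $f$ is \emph{eventually quasi-linear} if there are integers $p\ge1$, $q$ and $n_0$ with $f(n+p)=f(n)+q$ for all $n\ge n_0$.
\end{definition}

Following \cite{dm}, a \emph{tile} of width $k$ is a triple $T=(F,A,B)$, where $F$ is a graph, possibly with loops and parallel edges, and $A=(a_1,\dots,a_k)$ and $B=(b_1,\dots,b_k)$ are sequences of its vertices. The tile is \emph{connected} if $F$ is. The graph $T^n$ consists of $n$ copies $F^i$ of $F$ and the \emph{external} edges $b_s^ia_s^{i+1}$ between consecutive copies. The graph $\odot T^n$ is formed in the same way with indices modulo $n$. If $F=G$ and both sequences list $V(G)$ in the same order, then $T^{n+1}=G\cp P_n$ and $\odot T^n=G\cp C_n$.

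In this section and the next, every constant hidden in $O(\cdot)$ depends only on the tile and can be computed from it.

A subset of $\mathbb N^2$ is \emph{semilinear} if it is a finite union of sets $v_0+\mathbb Nv_1+\dots+\mathbb Nv_r$ with $v_i\in\mathbb N^2$. We use two known results.
\begin{itemize}
\item Courcelle's semi-linearity theorem \cite{courcelle}, \cite[Chapter~7]{ce}. Let $\varphi(U,U')$ be a monadic second-order (MSO) formula on vertex-labelled graphs, and let $w$ be an integer. The pairs $(|U|,|U'|)$ for which $\varphi(U,U')$ holds in some graph of treewidth at most $w$ form a semilinear set, which can be computed from $\varphi$ and $w$.
\item The theorem of Ginsburg and Spanier \cite{gs}. The semilinear sets are exactly the sets definable in Presburger arithmetic, and the translation is effective in both directions.
\end{itemize}
Grohe \cite{grohe} applied MSO logic to drawings with a fixed number of crossings. Here the number of crossings is unbounded, so we apply it to the planarization.

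\begin{lemma}\label{lem:mso}
Let $T$ be a connected tile, and let $X_n=T^n$ for all $n$, or $X_n=\odot T^n$ for all $n$. Suppose that $\crn(X_{n+1})\le\crn(X_n)+O(1)$, and that each $X_n$ has an optimal drawing whose planarization has treewidth $O(1)$. Then $\crn(X_n)$ is eventually quasi-linear, and $p,q,n_0$ can be computed from $T$.
\end{lemma}

\begin{proof}
Given a drawing of $X_n$, subdivide every edge of its planarization twice and label the result as follows. Each original vertex records which vertex of $F$ it copies, and each crossing vertex is marked. Each subdividing vertex records which edge of $F$, or which of the $k$ external edges, it lies on. A subdividing vertex next to an original vertex also records which end of its edge this is. One next to a marked vertex carries a bit that distinguishes the two edges passing through that vertex.

Call a labelled planar graph a \emph{code} if it decodes to $X_n$ for some $n\ge3$. To decode, delete each marked vertex, join its four neighbours in two pairs according to their bits, and suppress the subdividing vertices.

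Being a code is expressible in MSO. Planarity is expressed by excluded minors, and following an edge through marked vertices is a reachability condition. The copies are the components formed by the non-external edges. We require that each is a correctly labelled copy of $F$, that the external edges leaving a copy all enter a single copy at the prescribed vertices, and that the copies thereby form a directed path or a directed cycle, as appropriate.

Let $w\geq2$ bound the treewidth in the hypothesis; subdivision preserves this bound. Let $M$ be the set of pairs $(n,t)$ such that some code of treewidth at most $w$ decodes to $X_n$ and has $t$ marked vertices. Since $n$ is the number of vertices with a fixed label, $M$ is a computable semilinear set. A plane embedding of such a code gives a drawing of $X_n$ with at most $t$ crossings. Hence $\crn(X_n)=\min\{t:(n,t)\in M\}$ for $n\ge3$.

The graph of this function is Presburger definable, so it is a computable semilinear set. If $v_0+\mathbb Nv_1+\dots+\mathbb Nv_r$ lies in the graph of a function, then $v_1,\dots,v_r$ are parallel. It follows that, for some computable $p$ and $n_0$, the function $\crn(X_n)$ is affine on each residue class modulo $p$ from $n_0$ on. By the first hypothesis, the slope on each class is at most the slope on the preceding class. All the slopes are therefore equal.
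\end{proof}

We will use two ways of redrawing, both of which appear in \cite{dm}.

\paragraph{Drawing alongside a walk.} A new curve drawn alongside a walk with $O(1)$ edges gains one crossing each time the walk passes a crossing, and $O(1)$ more near the vertices of the walk. We cut loops out of new curves, and if two new curves cross twice we exchange their arcs between the two crossings. This keeps their ends and does not increase their number of crossings with the rest of the drawing. So $O(1)$ new curves may be assumed to cross one another $O(1)$ times.

\paragraph{Gathering.} Suppose that the edges of a connected copy $F^i$ carry $t$ crossings. By drawing alongside paths in $F^i$, we can lead $O(1)$ curves from its vertices to a small empty disc, at a cost of $O(t+1)$ crossings. We may then draw a new copy of $F$ in the disc, or glue the boundary of the disc to that of a similar disc in another drawing on the sphere. In either case the loose ends can be joined in any prescribed way with $O(1)$ further crossings.

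\section{Using treewidth to determine crossing numbers}\label{sec:main}

Let $G$ be connected and put $f(n)=\crn(G\cp P_n)$. Repeating a fixed drawing of one copy shows that $f(n)=O(n+1)$. The next proof ends by deleting the edges of a copy, as in the treatment of $a$-restricted drawings in \cite{asiri}.

\begin{lemma}\label{lem:light}
We have $f(n+1)\le f(n)+O(1)$. In an optimal drawing of $G\cp P_n$, the edges of each copy of $G$ carry $O(1)$ crossings.
\end{lemma}

\begin{proof}
By averaging, an optimal drawing has some copy $G^i$ whose edges carry $O(1)$ crossings. Detach the edges of $H^i$, if there are any, from $G^i$. Gather their loose ends, together with one new curve from each vertex of $G^i$, and draw a new copy of $G$ in the disc. This proves the first statement.

Now suppose that $n\ge1$ and that some copy carries $t$ crossings in an optimal drawing. Deleting its edges leaves a drawing that contains a subdivision of $G\cp P_{n-1}$. Thus $t\le f(n)-f(n-1)=O(1)$.
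\end{proof}

\begin{lemma}\label{lem:cut}
Let $0\le i<n$. In an optimal drawing of $G\cp P_n$, all but $O(1)$ crossings have both edges in the part spanned by $G^0,\dots,G^i$ or both edges in the part spanned by $G^{i+1},\dots,G^n$.
\end{lemma}

\begin{proof}
Take optimal drawings of $G\cp P_i$ and $G\cp P_{n-i-1}$. By Lemma~\ref{lem:light}, we can gather curves from the last copy of the former and from the first copy of the latter at cost $O(1)$. Gluing gives $f(n)\le f(i)+f(n-i-1)+O(1)$. In any drawing of $G\cp P_n$, the two parts contain at least $f(i)$ and $f(n-i-1)$ crossings respectively.
\end{proof}

\begin{theorem}\label{thm:path}
For every graph $G$ there are integers $p\ge1$, $q$ and $n_0$, computable from $G$, such that
\[
\crn(G\cp P_{n+p})=\crn(G\cp P_n)+q\qquad\text{for all } n\ge n_0 .
\]
In particular, a single algorithm takes $G$ as input and returns a formula for $\crn(G\cp P_n)$ that is valid for all $n$.
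\end{theorem}

\begin{proof}
The crossing number is additive over components, so let $G$ be connected. Fix an optimal drawing, and call $E(G^i)\cup H^i$ the $i$th layer, with $H^n=\emptyset$. Form a bag from the vertices of $G^i$ and $G^{i+1}$, the crossings on the $i$th layer, and the crossings between a layer below $i$ and a layer above $i$. By Lemmas~\ref{lem:light} and~\ref{lem:cut}, each bag has size $O(1)$. Each edge of the planarization has both ends in some bag, and each vertex lies in an interval of bags. So the planarization has pathwidth $O(1)$, and Lemma~\ref{lem:mso} applies. The finitely many remaining values are computed directly.
\end{proof}

\subsection{Cycles and periodic graphs}

The argument for Lemma~\ref{lem:cut} does not survive closing the path into a cycle. The copies may be nested, and the edges that close the cycle may run back through all of them. We will show that such distant crossings are arranged in a tree-like way.

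A tile is \emph{linked} if $F$ contains $k$ edge-disjoint paths, the $s$th joining $a_s$ to $b_s$. Let $T$ be connected and linked, with $k\ge1$. Put $X_n=\odot T^n$ and $g(n)=\crn(X_n)$. An optimal drawing of $X_n$ has a copy whose edges carry $O(1)$ crossings. Cutting two drawings open at such copies, gathering the loose ends and gluing, we obtain
\begin{equation}\label{eq:sub}
g(m+n)\le g(m)+g(n)+O(1)\qquad(m,n\ge1).
\end{equation}
This is essentially \cite[Lemma~5]{dm}. It also gives $g(n)\le g(n-r)+O(r)$ for $1\le r<n$.

Fix an optimal drawing $D$ of $X_n$. We may assume $n>10k$, since otherwise its planarization has size $O(1)$. The \emph{layer} $L_i$ consists of the edges of $F^i$ and the external edges from $F^i$ to $F^{i+1}$. Let $N_i$ be the subgraph spanned by the copies $F^{i-k},\dots,F^{i+k}$. The copies of the $s$th linking path and of the $s$th external edge form a cycle $S_s$, called a \emph{strand}. The strands are edge-disjoint. Direct them forwards, and direct all other edges arbitrarily.

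For a walk or subgraph $W$, let $\omega(W)$ be the sum, over its edges with multiplicity, of the number of crossings on the edge. Since $D$ is good, any $O(1)$ edges cross one another $O(1)$ times.

\begin{lemma}\label{lem:geo}
\begin{enumerate}
\item[(a)] If an edge $e$ lies on no strand, then $\omega(e)=O(1)$.
\item[(b)] If $R$ is a subpath of a strand in $N_i$, and $W$ is a walk with $O(1)$ edges and the same ends, then $\omega(R)\le\omega(W)+O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Delete the edges of $N_i$ that lie on no strand, and pull the strands apart at the vertices of $N_i$. This adds $O(1)$ crossings and gives a drawing of $X_{n-2k-1}$. By \eqref{eq:sub}, every drawing of that graph has at least $g(n)-O(1)$ crossings. So the deleted edges carried $O(1)$ crossings, which proves (a).

The path $R$ has now become part of a single edge. Redrawing this part alongside $W$ removes at least $\omega(R)-O(1)$ crossings and adds at most $\omega(W)+O(1)$. The same lower bound proves (b).
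\end{proof}

\begin{lemma}\label{lem:bundle}
For every edge $e\in L_i$ and every $s$, there is a walk $W_s$ in $N_i$ with $O(1)$ edges, from $a_s^{i-k}$ to $b_s^{i+k}$, that traverses $e$ in its direction and satisfies $\omega(W_s)\le\omega(S_s\cap N_i)+O(1)$.
\end{lemma}

\begin{proof}
A \emph{connector} between two strands is a path, possibly trivial, that joins them within one copy of $F$ and uses no edge of a strand. Connectors have $\omega=O(1)$ by Lemma~\ref{lem:geo}(a).

Suppose that $e$ lies on $S_t$. As $F$ is connected, there is a sequence $s=s_0,\dots,s_h=t$ with $h<k$ such that consecutive strands have a connector in every copy. Start with the walk $S_s\cap N_i$. For $j=1,\dots,h$, take connectors between $S_{s_{j-1}}$ and $S_{s_j}$ in the copies $i-k+j$ and $i+k-j$. Replace the part of $S_{s_{j-1}}$ between them by the two connectors and the part of $S_{s_j}$ between them. By Lemma~\ref{lem:geo}(b), applied to the new part, each step increases $\omega$ by $O(1)$. The final walk traverses all of $S_t\cap L_i$ forwards.

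If $e$ lies on no strand, then it can be reached from some strand $S_t$ within $F^i$ using only edges on no strand. Construct the walk for $t$, and add a detour to $e$ and back. By Lemma~\ref{lem:geo}(a), the detour costs $O(1)$.
\end{proof}

Call two indices \emph{far} if their cyclic distance is at least $2k+2$. We write $\crn(Y,Y')$ for the number of crossings of $D$ between $Y$ and $Y'$. The next proof splices the drawing at a distant crossing, an idea taken from \cite[Lemma~11]{dm}.

\begin{lemma}\label{lem:splice}
Let $\xi$ be a crossing of $e\in L_i$ and $e'\in L_j$, where $i$ and $j$ are far, and let $e^+$ be the part of $e$ after $\xi$. Let $Y$ be the set of edges with an end in one of $F^{i+k+1},\dots,F^{j-k-1}$. Let $Y'$ be the set of edges with an end in one of $F^{j+k+1},\dots,F^{i-k-1}$. Then
\[
\crn(Y,Y')+\crn(e^+,Y')=O(1).
\]
\end{lemma}

\begin{proof}
The edges of $X_n$ are partitioned into $Y$, $Y'$ and the edges of $N=N_i\cup N_j$. Take the walks $W_s$ and $W'_s$ that Lemma~\ref{lem:bundle} gives for $e$ and $e'$, and split each one where it traverses $\xi$ along that edge.

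Form $D_1$ from the drawing of $Y$ by joining its $s$th pair of loose ends alongside the first part of $W'_s$ and the second part of $W_s$, for every $s$. Form $D_2$ from the drawing of $Y'$ in the same way, using the first part of $W_s$ and the second part of $W'_s$. These are drawings of $X_{n_1}$ and $X_{n_2}$, where $n_1+n_2=n-4k-2$.

Each crossing on one of the walks gives rise to at most one crossing with $Y$ in $D_1$ or with $Y'$ in $D_2$. The crossings of $e^+$ with $Y'$ on the second part of $W_1$ give rise to none. Hence the number of crossings in $D_1$ and $D_2$ together is at most
\[
\crn(Y,Y)+\crn(Y',Y')+\sum_s\bigl(\omega(W_s)+\omega(W'_s)\bigr)-\crn(e^+,Y')+O(1).
\]
The sum over $s$ is at most $\omega(N)+O(1)=\crn(N,Y\cup Y')+O(1)$. So the total is at most
\[
g(n)-\crn(Y,Y')-\crn(e^+,Y')+O(1).
\]
By \eqref{eq:sub}, it is also at least $g(n)-O(1)$.
\end{proof}

\begin{lemma}\label{lem:tw}
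The planarization $\Pi$ of $D$ has treewidth $O(1)$.
\end{lemma}

\begin{proof}
We use the following standard fact (see \cite{hw}). A graph has treewidth at most $3w$ if, for every vertex set $U$, one can delete at most $w$ vertices so that no component contains more than $|U|/2$ vertices of $U$.

Let $J$ be the graph on $\{0,\dots,n-1\}$ in which cyclically consecutive indices are adjacent, and in which $ij$ is an edge, called a \emph{chord}, whenever $i\ne j$ and $L_i$ crosses $L_j$.

\emph{Step 1. For any non-negative weights on $J$, there is a set $S$ of $O(1)$ indices such that each component of $J-S$ has at most a quarter of the total weight.}

For each chord $ij$ there is a set $S(i,j)$ of $O(1)$ indices, containing $i$ and $j$, whose deletion leaves no edge between the two arcs determined by $i$ and $j$. If $i$ and $j$ are far, take the indices within distance $k+1$ of either, and those involved in the crossings between $Y$ and $Y'$ in Lemma~\ref{lem:splice}. Otherwise take the whole shorter arc.

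Choose $\ell$ so that the indices below $\ell$, and those above $\ell$, each have at most half of the weight. Call an interval $[i,j]\ni\ell$ \emph{admissible} if $ij$ is a chord or the interval is $[\ell,\ell]$ or $[0,n-1]$. In the last two cases put $S(i,j)=\{i,j\}$. Call an interval \emph{heavy} if its interior has more than half of the weight.

If $[0,n-1]$ is not heavy, delete its ends. Otherwise, let $[i_1,j_1]$ be a minimal heavy admissible interval, and let $[i_2,j_2]$ be maximal among the admissible intervals properly contained in it. Delete $S(i_1,j_1)\cup S(i_2,j_2)$. By maximality, no chord joins $(i_1,i_2)$ to $(j_2,j_1)$. So each remaining component lies in $(i_1,i_2)$, in $(i_2,j_2)$, in $(j_2,j_1)$, or outside $[i_1,j_1]$. Each of these has at most half of the weight.

At most three components have more than a quarter of the weight. Repeating the argument with the weights restricted to each of them completes Step~1.

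\emph{Step 2.} Let $e\in L_i$. The \emph{partner} of a crossing on $e$ is the index of the layer of the other edge, represented in $[i,i+n)$. \emph{For every $\theta\in(i,i+n)$, the sequence of partners along $e$ switches between values below $\theta$ and values at least $\theta$ only $O(1)$ times.}

Only $O(1)$ crossings on $e$ have a partner that is not far from $i$. Let $\xi$ be the first crossing whose partner $j$ is far from $i$ and below $\theta$; if there is none, we are done. Before $\xi$, all but $O(1)$ partners are at least $\theta$. All but $O(1)$ layers with index in $[\theta,i+n)$ are contained in the set $Y'$ of Lemma~\ref{lem:splice}. So after $\xi$, all but $O(1)$ partners are below $\theta$.

\emph{Step 3.} Let $U\subseteq V(\Pi)$. Give each vertex of $F^i$ the index $i$, and give each crossing the indices of the layers of its two edges. Weight an index by the number of vertices of $U$ that have it. The total weight is at most $2|U|$, so Step~1 gives a set $S$ such that each component of $J-S$ has weight at most $|U|/2$. The set $S$ cuts the cycle of indices into arcs, each lying in one component of $J-S$.

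Let $\Sigma\subseteq V(\Pi)$ consist of
\begin{itemize}
\item the vertices of $F^i$ and $F^{i+1}$ for $i\in S$;
\item the crossings whose indices all lie in $S$; and
\item on each edge of $L_i$ with $i\in S$, any two consecutive crossings whose partners lie in different arcs.
\end{itemize}
By Step~2, $|\Sigma|=O(1)$. Every vertex outside $\Sigma$ has an index outside $S$, and all its indices outside $S$ lie in a single component of $J-S$. Assign the vertex to that component.

Two adjacent vertices of $\Pi-\Sigma$ are consecutive on an edge of some layer $L_i$. If $i\notin S$, both are assigned to the component of $i$. If $i\in S$, both are crossings with partners in the same arc. Thus each component of $\Pi-\Sigma$ is assigned to a single component of $J-S$, and so contains at most $|U|/2$ vertices of $U$.
\end{proof}

\begin{theorem}\label{thm:cycle}
For every connected linked tile $T$, the function $\crn(\odot T^n)$ is eventually quasi-linear, with computable parameters. The same holds for $\crn(G\cp C_n)$ for every graph $G$. For every tile $T$, the limit $\lambda(T)=\lim_{n\to\infty}\crn(\odot T^n)/n$ is rational and can be computed exactly from $T$.
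\end{theorem}

\begin{proof}
Tiles of width zero are trivial. Otherwise the first statement follows from \eqref{eq:sub} and Lemmas~\ref{lem:mso} and~\ref{lem:tw}. The second follows by applying the first to each component of $G$.

For an arbitrary tile $T$, Dvo\v{r}\'ak and Mohar \cite[Lemma~9]{dm} construct an integer $m$ and connected linked tiles $T_1,\dots,T_r$ such that $\lambda(T)=(\lambda(T_1)+\dots+\lambda(T_r))/m$. Each $\lambda(T_i)$ has the form $q/p$ with $p$ and $q$ computable.
\end{proof}

The last statement of Theorem~\ref{thm:cycle} proves \cite[Conjecture~1]{dm}.

\section{A graph with no linear formula}\label{sec:parity}

It is natural to hope that Theorem~\ref{thm:path} always holds with $p=1$. We now show that it does not.

The \emph{bull} consists of a triangle $xyz$ and two pendant edges $yy'$ and $zz'$. Let $G_*$ be obtained from the bull and four isolated vertices $u_1,\dots,u_4$ by joining a new vertex $c$ to all nine of them. Put $\Lambda=V(G_*)\setminus\{c\}$. In $G_*\cp P_n$, we call the edges $c^iv^i$ \emph{spokes}, and the path $v^0v^1\cdots v^n$ the \emph{$v$-line}. Throughout this section $n\ge3$.

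\begin{lemma}\label{lem:upper}
We have $\crn(G_*\cp P_n)\le16(n-1)+2$ for odd $n$, and $\crn(G_*\cp P_n)\le16(n-1)+3$ for even $n$.
\end{lemma}

\begin{proof}
We draw the copies side by side, with the $c$-line at height $0$ and the $u_j$-line at height $-j$. Between copies, the other five lines occupy heights $1,\dots,5$ in one of the orders
\[
\pi=(y',y,x,z,z'),\qquad \pi'=(y',y,z,z',x).
\]

\emph{Middle copies.} The following drawing extends the one given in \cite{asiri} for $K_4$ with two pendant edges at one vertex. Place $c,y',y$ at $(5,0),(5,1),(5,2)$, place $u_j$ at $(5,-j)$, and place $x,z,z'$ at $(3,3),(7,3),(7,4)$. The lines are horizontal, except between abscissae $4$ and $6$. There the $x$-line rises from height $3$ to $5$, while the $z$-line and $z'$-line descend from heights $4,5$ to $3,4$. This creates two crossings and changes $\pi$ into $\pi'$.

Draw the edges of the bull straight, with $xz$ sagging slightly. They are uncrossed. Draw $cx$ and $cz$ straight, let $cy$ pass next to $y'$, and let $cz'$ pass to the right of $z$. The spokes to $y',y,x,z,z'$ cross $0,1,2,2,3$ lines, and those to $u_1,\dots,u_4$ cross $0,1,2,3$ lines. The total is $16$. The mirror image changes $\pi'$ into $\pi$.

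\emph{An end with order $\pi$.} Place the vertices on a vertical line, with the path edges leaving to the right. Draw the spokes as nested arcs on the left, and $y'y$, $yx$, $xz$, $zz'$ vertically. Draw $yz$ on the right, across the $x$-line. This gives one crossing.

\emph{An end with order $\pi'$.} Draw the copy without $x$ in the same way; now $yz$ is vertical and nothing crosses. Put $x$ in the face bounded by $cy$, $yz$ and $cz$. Lead its line out across $cz$ and $cz'$ and over the top. This gives two crossings.

Start with the first kind of end, and alternate the middle drawing with its mirror image $n-1$ times. The final order is $\pi$ for odd $n$ and $\pi'$ for even $n$. Finish with the mirror image of the matching end.
\end{proof}

For the lower bound we use the classical fact that, in every drawing of $K_5$ or $K_{3,3}$, the number of crossings between independent edges is odd \cite{vankampen,kleitman}. In a subdivision we call a crossing \emph{independent} if it is between paths that represent independent edges. The averaging below is a local form of Bokal's argument for stars \cite{bokal}.

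A \emph{window} is one of the $2(n-1)$ triples
\[
(j,j+1,j+3),\ (j,j+2,j+3)\quad(0\le j\le n-3),\qquad(0,1,2),\qquad(n-2,n-1,n).
\]
Each $i\in\{1,\dots,n-1\}$ is the middle entry, or \emph{centre}, of two windows. In a window $W=(\ell,i,r)$, each $v\in\Lambda$ has three \emph{arms}: the spoke $v^ic^i$, the path $v^i\cdots v^\ell c^\ell$, and the path $v^i\cdots v^rc^r$. The arms form a subdivision of $K_{3,9}$. For distinct $v,w\in\Lambda$, let $N_W(v,w)$ be the number of crossings between an arm of $v$ and an arm of $w$ that end at different copies of $c$.

A crossing is \emph{regular} if some window counts it in this way, and \emph{extra} otherwise. In particular, a crossing is extra if it involves the $c$-line or an edge of a bull, or if both of its edges lie in one $H^i$, or if both lie in $G_*^0\cup H^0$.

\begin{lemma}\label{lem:lower}
Every good drawing of $G_*\cp P_n$ has at least $16(n-1)+2$ crossings. If equality holds, then:
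\begin{enumerate}
\item[(a)] $\sum_{\{v,w\}}N_W(v,w)=16$ for every window $W$;
\item[(b)] there are exactly two extra crossings, one of $y^0z^0$ with $c^0x^0$ or $x^0x^1$, and one of $y^nz^n$ with $c^nx^n$ or $x^nx^{n-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Any three vertices of $\Lambda$ give a subdivision of $K_{3,3}$ in $W$. So the pairs with $N_W=0$ form a triangle-free graph on nine vertices, which has at most $20$ edges by Mantel's theorem. Hence $\sum N_W\ge36-20=16$.

No crossing is counted by more than two windows. Indeed, writing $\sigma^j$ for the set of spokes in copy $j$, the following table lists all possibilities up to reversal of the path.
\begin{center}
\begin{tabular}{ll}
\toprule
type of crossing & windows that can count it\\
\midrule
$\sigma^j\times H^j$, \ $H^{j-1}\times H^j$ & $(j-2,j,j+1)$, \ $(j-1,j,j+2)$\\
$\sigma^j\times\sigma^{j+1}$ & $(j-2,j,j+1)$, \ $(j,j+1,j+3)$\\
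$\sigma^j\times H^{j+1}$ & $(j-1,j,j+2)$, \ $(j,j+1,j+3)$\\
$\sigma^j\times\sigma^{j+2}$ & $(j-1,j,j+2)$, \ $(j,j+2,j+3)$\\
$\sigma^j\times H^{j+2}$, \ $\sigma^j\times\sigma^{j+3}$, \ $H^j\times H^{j+2}$ & $(j,j+1,j+3)$, \ $(j,j+2,j+3)$\\
\bottomrule
\end{tabular}
\end{center}
Whenever $(0,1,2)$ counts a crossing, it takes the place of a listed triple with a negative entry, and symmetrically at the other end. So there are at least $16(n-1)$ regular crossings.

For $t\in\{x,y,z\}$, consider the subdivision of $K_5$ formed by the clique on $c^0,x^0,y^0,z^0$, the edge $t^0t^1$, and the paths $v^0v^1t^1$ for $v\in\{c,x,y,z\}\setminus\{t\}$. We also consider the variants obtained by making one of these replacements:
\begin{itemize}
\item $c^0y^0$ by $c^0y'^0y^0$, or $c^0z^0$ by $c^0z'^0z^0$;
\item $y^0y^1$ by $y^0y'^0y'^1y^1$, or $z^0z^1$ by $z^0z'^0z'^1z^1$;
\item $c^0c^1$ by $c^0u_1^0u_1^1c^1$.
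\end{itemize}
Each subdivision has an independent crossing, and that crossing involves an edge of $G_*^0$. If this edge is a spoke, then the other edge is not on the path from $c^0$ to $t^1$, so it lies in $G_*^0\cup H^0$ or in a bull. Otherwise this edge lies in a bull. In all cases the crossing is extra. The other end gives a different extra crossing, which proves the bound.

If equality holds, then (a) is immediate, and all the subdivisions above share a single independent crossing. Their common edges are $c^0x^0$, $x^0x^1$ and the triangle $x^0y^0z^0$. The only independent pairs among these are the two named in (b).
\end{proof}

For the next two lemmas, fix a good drawing with exactly $16(n-1)+2$ crossings, and let $D'$ be its restriction to the copies of $c,x,y,z$. The $c$-line is uncrossed. For $1\le i\le n-1$, each spoke at $c^i$ leaves the $c$-line on one of its two sides.

\begin{lemma}\label{lem:structure}
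\begin{enumerate}
\item[(a)] For each $i\in\{1,\dots,n-1\}$, the drawing $D'$ has a crossing of each of the types $\sigma^i\times H^{i-1}$, $\sigma^i\times H^i$ and $H^{i-1}\times H^i$. These three crossings belong to the three different pairs from $\{x,y,z\}$. Apart from them and the two extra crossings, $D'$ has no crossings.
\item[(b)] All the spokes $c^ix^i,c^iy^i,c^iz^i$ with $1\le i\le n-1$ leave the $c$-line on the same side.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W=(\ell,i,r)$, and consider only the arms of $v$ and $w$ and the $c$-line from $c^\ell$ to $c^r$. Move the ends of the two spokes at $c^i$ to a new vertex just beside $c^i$, on the side of $c^iv^i$, and join this vertex to $c^i$. The result is a subdivision of $K_{3,3}$. It has $N_W(v,w)$ independent crossings if the two spokes were on the same side, and one more otherwise. So $N_W(v,w)$ is odd exactly when they are on the same side.

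Now Lemma~\ref{lem:lower}(a) forces the two sides at $c^i$ to have four and five spokes. It also forces $N_W(v,w)=1$ for spokes on the same side and $N_W(v,w)=0$ for spokes on opposite sides.

Take the subdivision of $K_5$ with branch vertices $c^i,x^i,y^i,z^i,x^{i-1}$, built as in the previous proof. By Lemma~\ref{lem:lower}(b), the bull edges that it uses are uncrossed. So its independent crossing has type $\sigma^i\times H^{i-1}$. Using $x^{i+1}$ instead gives a crossing of type $\sigma^i\times H^i$. Next take the branch vertices $x^{i-1},x^i,y^i,z^i,x^{i+1}$, with the first and last joined by $x^{i-1}c^{i-1}c^ic^{i+1}x^{i+1}$. This gives a crossing of type $H^{i-1}\times H^i$.

Both windows with centre $i$ count these three crossings. Since $N_W\le1$, the crossings belong to different pairs from $\{x,y,z\}$, and these windows count no other crossing for those pairs. This proves (a). It also shows that $c^ix^i,c^iy^i,c^iz^i$ leave on the same side.

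Let $1\le i\le n-2$. At each of $c^i$ and $c^{i+1}$, at least four of the six other vertices of $\Lambda$ have their spoke on the side opposite to $x$. Choose a vertex $u$ for which this holds at both. Then $N_W(x,u)=0$ in the windows $(i-1,i,i+2)$ and $(i-1,i+1,i+2)$.

Consider the cycle $Q=c^ic^{i+1}x^{i+1}x^i$, which is a simple closed curve by (a), and the path $R=c^{i-1}u^{i-1}u^iu^{i+1}u^{i+2}c^{i+2}$. A crossing between them would be counted by one of these two windows, or would involve the $c$-line, or would have both edges in $H^i$. None of these is possible. So $c^{i-1}$ and $c^{i+2}$ lie on the same side of $Q$, and hence so do the uncrossed edges $c^{i-1}c^i$ and $c^{i+1}c^{i+2}$. This means that $c^ix^i$ and $c^{i+1}x^{i+1}$ leave the $c$-line on the same side, proving (b).
\end{proof}

\begin{lemma}\label{lem:odd}
If such a drawing exists, then $n$ is odd.
\end{lemma}

\begin{proof}
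We work in $D'$. For $s\in\{x,y,z\}$, let $\Gamma_s$ be the cycle formed by the $c$-line, the $s$-line, $c^0s^0$ and $c^ns^n$. By Lemma~\ref{lem:structure}(a), it is a simple closed curve. Call the side into which the spokes of Lemma~\ref{lem:structure}(b) leave its \emph{inside}. For $t\in\{x,y,z\}\setminus\{s\}$ and $1\le i\le n-1$, the vertex $t^i$ is outside $\Gamma_s$ exactly when $c^it^i$ crosses the $s$-line.

The two such vertices $t^i$ are joined by an uncrossed edge. So the $s$-line is crossed by both of their spokes or by neither. The spokes of copy $i$ have two crossings in total, so there is exactly one $s=s_i$ whose line is crossed by both. The crossing of type $H^{i-1}\times H^i$ is then between the other two lines.

Suppose that $s=s_i$ differs from $t=s_{i+1}$. Then $t^i$ is outside $\Gamma_s$ and $t^{i+1}$ is inside, so $t^it^{i+1}$ crosses the $s$-line. This crossing has type $H^{i-1}\times H^i$ or $H^i\times H^{i+1}$. But the former avoids the $s$-line and the latter avoids the $t$-line, a contradiction. Hence $s_i$ is a constant $s$. The $s$-line crosses no line, and the other two lines cross each other $n-1$ times.

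Write $\{y,z\}=\{t,t'\}$ with $t\ne s$. The $x$-line, the $t'$-line and the edges $x^0t'^0$ and $x^nt'^n$ form a cycle that is vertex-disjoint from $\Gamma_t$. By Lemmas~\ref{lem:lower}(b) and~\ref{lem:structure}(a), the two cycles cross only where lines cross, and so they cross exactly $n-1$ times. Two closed curves in the plane cross an even number of times.
\end{proof}

Lemmas~\ref{lem:upper}, \ref{lem:lower} and~\ref{lem:odd} combine to give the following.

\begin{theorem}\label{thm:parity}
For all $n\ge3$,
\[
\crn(G_*\cp P_n)=
\begin{cases}
16n-14&\text{if $n$ is odd,}\\
16n-13&\text{if $n$ is even.}
\end{cases}
\]
In particular, there are no $a,b$ such that $\crn(G_*\cp P_n)=an-b$ for all large $n$.
\end{theorem}

\section{Complete graphs with a pendant edge}\label{sec:pendant}

Let $K_m^+$ consist of a clique $Q=K_m$ and a vertex $x$ joined to one vertex $c$ of $Q$. The graph left open in \cite{asiri}, with index $142$ there, is $K_5^+$. Our lower bound again adapts the averaging behind the zip product \cite{bokal}. The difference is that we allow an edge to be followed twice.

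\begin{lemma}\label{lem:pendant}
For $m\ge5$ and $n\ge1$, we have $\crn(K_m^+\cp P_n)\ge(n-1)\crn(K_{m+2})+2\crn(K_{m+1})$.
\end{lemma}

\begin{proof}
Fix an optimal drawing $D$. In each copy $j$, choose a \emph{hub} uniformly at random from the vertices of $Q^j$ other than $c^j$, independently for different copies. For $|i-j|=1$, the \emph{fan from $i$ to $j$} has one curve for each vertex $v$ of $K_m^+$. This curve follows $v^iv^j$ and continues to the hub of copy $j$, directly if $v\in Q$ and by way of $c^j$ if $v=x$.

The fan follows the edge from $c^j$ to the hub twice, and each other edge of $Q^j$ at the hub once. So each edge of $Q^j$ is followed $2/(m-1)\le1/2$ times in expectation. Any other edge is followed at most once.

Let $D_i$ consist of the drawing of $Q^i$ and the fans from $i$ to its neighbouring copies. If two curves of one fan cross, exchange their parts between the crossing and the hub, and cut out any loops. This removes all crossings within a fan and adds no others. For $0<i<n$, the drawing $D_i$ is a subdivision of $K_{m+2}$, with the two curves from $x^i$ forming the edge between the hubs. The drawings $D_0$ and $D_n$ contain $K_{m+1}$.

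Every crossing of $D_i$ arises from a crossing of $D$ that lies within $Q^i$, between $Q^i$ and a fan, or between the two fans. A crossing of $D$ between $Q^i$ and $Q^{i+1}$ contributes at most $1/2$ in expectation to each of $D_i$ and $D_{i+1}$, and nothing elsewhere. Any other crossing contributes to at most one $D_i$, and it contributes at most $1$ in expectation because the hubs are independent. Summing over $i$ proves the lemma.
\end{proof}

Let $Z(N)=\frac14\lfloor\frac N2\rfloor\lfloor\frac{N-1}2\rfloor\lfloor\frac{N-2}2\rfloor\lfloor\frac{N-3}2\rfloor$. Hill's drawing of $K_N$ has $Z(N)$ crossings \cite{hh}, and $\crn(K_N)=Z(N)$ for $N\le10$ \cite{guy}.

\begin{theorem}\label{thm:pendant}
Let $m\ge5$, and suppose that $\crn(K_N)=Z(N)$ for $N\in\{m+1,m+2\}$. Then
\[
\crn(K_m^+\cp P_n)=(n-1)Z(m+2)+2Z(m+1)\qquad\text{for all } n\ge1.
\]
In particular, $\crn(K_5^+\cp P_n)=9n-3$ for all $n\ge1$.
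\end{theorem}

\begin{proof}
By Lemma~\ref{lem:pendant}, only the upper bound remains. In Hill's drawing, $\lceil N/2\rceil$ vertices lie on a circle. The edges between them are straight chords, and no other edge enters the disc.

For $N=m+2$, take consecutive vertices $u,c,v$ on this circle. The edge $uc$ is uncrossed, so we can subdivide $uv$ by a vertex $x$ near $u$ and join $x$ to $c$ without a crossing. This draws $K_m^++2K_1$ with $Z(m+2)$ crossings. At both $u$ and $v$, the edges to $c$ and $x$ are consecutive. Removing small discs around $u$ and $v$ gives a middle piece.

For $N=m+1$, take consecutive vertices $u,c$ and add a path $uxc$ alongside the uncrossed edge $uc$. Removing a small disc around $u$ gives an end piece with $Z(m+1)$ crossings, in which the loose ends from $c$ and $x$ are again consecutive.

Glue $n-1$ middle pieces between two end pieces, reflecting where necessary so that the loose ends from $c$ and $x$ match. The other $m-1$ vertices of $K_m^+$ are interchangeable, so the result is a drawing of $K_m^+\cp P_n$. Finally, $Z(7)=9$ and $Z(6)=3$.
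\end{proof}

Together with \cite{asiri} and the earlier results cited there, this determines $\crn(G\cp P_n)$ for all 112 connected graphs of order six. A proof that $\crn(K_N)=Z(N)$ for all $N$ was recently announced by OpenAI \cite{openai}; see Balko's exposition \cite{balko}. Given that result, the formula in Theorem~\ref{thm:pendant} holds for every $m\ge5$. Nothing else in this paper depends on it.

\section{Conclusions}\label{sec:concl}

Theorem~\ref{thm:path} shows that finding $\crn(G\cp P_n)$ for all $n$ is a finite problem for every graph $G$, and Theorem~\ref{thm:parity} shows that the answer may need a periodic term. Our general algorithm is far too slow to use, so the method of \cite{asiri} remains the practical one. Its failures should be read with Theorem~\ref{thm:parity} in mind, since for some graphs no linear lower bound can be tight.

We have not determined which slopes $q/p$ and which periods $p$ occur. Alternating an optimal drawing of $G+2K_1$ with its mirror image shows that $q/p\le\crn(G+2K_1)$. By the zip product theorem of \cite{bokal}, equality holds when $G$ has a dominating vertex. We do not know whether it holds for every connected simple graph $G$, whether the slope is always an integer, or whether a period greater than two is ever needed. It would also be interesting to find the smallest graph with no linear formula, which has between seven and ten vertices.

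\end{document}
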